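\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HC}{\operatorname{HC}}

\begin{document}

\title{Hypertransitive cores of hypercyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A16; Secondary 47A15, 46A04}
\keywords{Hypercyclic operators; Hypercyclic subspaces; Invariant subset problem}


\begin{abstract}
A hypertransitive core of an operator $T$ on a Fr\'echet space $X$ is a dense invariant subspace carrying a finer Fr\'echet topology in which all its non-zero vectors have a dense orbit. We prove that every hypercyclic operator has such a core. Every hypercyclic operator is thus a quasi-factor of a counterexample to the invariant subset problem. If $X$ is a complex Banach space, then $T$ has a hypercyclic subspace exactly when one of its cores contains an infinite-dimensional closed subspace of $X$. We also show that the core can be a Banach space whenever $T$ satisfies the Frequent Hypercyclicity Criterion, but not for every weakly mixing operator.
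\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\K$ stands for $\mathbb{R}$ or $\mathbb{C}$, $\N=\{1,2,\dots\}$ and $\Z_+=\N\cup\{0\}$. A scalar is called rational if its real and imaginary parts are rational.

Let $X$ be an infinite-dimensional separable Fr\'echet space over $\K$ and let $T$ belong to the algebra $L(X)$ of continuous operators on $X$. A vector $x$ is hypercyclic if its orbit $\{T^nx:n\ge 0\}$ is dense, and $T$ is hypercyclic if the set $\HC(T)$ of these vectors is non-empty. The linear structure of $\HC(T)$ has been explored along two lines. The first one produces subspaces which are invariant but not complete.

\begin{theorem}[Herrero \cite{Herrero}, Bourdon \cite{Bourdon}, B\`es \cite{Bes}]\label{HB}
If $x\in\HC(T)$, then every non-zero vector of the dense invariant subspace $\{P(T)x:P\in\K[z]\}$ is hypercyclic.
\end{theorem}

The second one produces subspaces which are complete but not invariant. A \emph{hypercyclic subspace} is an infinite-dimensional closed subspace contained in $\HC(T)\cup\{0\}$. Such subspaces exist for some hypercyclic operators \cite{BM} and not for others \cite{Montes}. On complex Banach spaces, they exist if and only if the essential spectrum meets the closed unit disk. This was shown by Gonz\'alez, Le\'on and Montes \cite{GLM} for weakly mixing operators and recently by Barbosa \cite{Barbosa} for all hypercyclic operators. On Fr\'echet spaces with a continuous norm, Menet \cite{Menet} characterized their existence under the Frequent Hypercyclicity Criterion, as well as their existence along all subsequences of a sequence for which the Hypercyclicity Criterion holds.

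A closed invariant subspace containing a hypercyclic vector is the whole space. A hypercyclic subspace can therefore be invariant only if $T$ is \emph{hypertransitive}, i.e.\ if $\HC(T)=X\setminus\{0\}$. Hypertransitive operators are the counterexamples to the invariant subset problem. The first one was built by Read \cite{Read} on $\ell^1$, and his method was extended by Grivaux and Roginskaya \cite{GR}. On non-normable Fr\'echet spaces, Atzmon \cite{Atzmon} had found an operator without invariant subspaces, and hypertransitive operators were obtained by Goli\'nski \cite{Golinski} and Menet \cite{MenetISP}. Following the counterexample \cite{Claude} to the invariant subspace problem, they are now also known to exist on Hilbert space \cite{BCNR,Walmsley}. All these operators are specially constructed, and the classical hypercyclic operators have many closed invariant subsets. If we allow the subspace to have a topology of its own, however, we can ask for completeness and invariance together:
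\begin{center}
Which hypercyclic operators are hypertransitive on a complete dense subspace?
\end{center}

We call such a subspace a \emph{hypertransitive core} (Definition~\ref{defcore}). The main result of this paper is that \emph{every hypercyclic operator on a Fr\'echet space has a hypertransitive core}, which may contain any prescribed hypercyclic vector (Theorem~\ref{main}). No criterion, spectral condition or continuous norm is assumed. In the same way, every cyclic operator on a complex Fr\'echet space whose adjoint has no eigenvalue restricts to an operator without invariant subspaces on a dense, continuously included Fr\'echet space. Both statements come from a completion theorem for countable families of operators (Section~\ref{seccore}).

In Section~\ref{secsub}, we show that an operator on a complex Banach space has a hypercyclic subspace if and only if one of its cores contains an infinite-dimensional closed subspace. In Section~\ref{secban}, we prove that \emph{every operator with a dense set of homoclinic vectors has a hypertransitive core which is a Banach space} (Theorem~\ref{banach}). This covers the operators satisfying the Frequent Hypercyclicity Criterion and the mixing weighted shifts on $\ell^p$. The conclusion fails for some weakly mixing shifts, so that Fr\'echet spaces cannot be avoided in our main result, even if $X$ is a Hilbert space.

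Our proofs do not rely on any earlier counterexample, but they borrow several ideas. Treating a compact set of ``heads'' with finitely many iterates, and then controlling the ``tails'', is the scheme of Read's constructions; Barbosa \cite{Barbosa} combined it with Theorem~\ref{HB}. The control of tails by a stronger seminorm appears in \cite{Golinski,MenetISP}, and the space built in Section~\ref{seccore} is an approximation space in the spirit of Bernstein's quasi-analytic classes. In Section~\ref{secban} we adapt Read's device of moving an $\ell^1$-sum of far coordinates back into the head \cite{Read,GR}. The difference with the known counterexamples is that the operator is given in advance and the norms have to be fitted to it.

\section{Existence of hypertransitive cores for hypercyclic operators}\label{seccore}

In the whole paper, $X$ is an infinite-dimensional separable Fr\'echet space.

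\begin{definition}\label{defcore}
Let $T\in L(X)$. A \emph{hypertransitive core} of $T$ is a linear subspace $Z\subset X$, endowed with a Fr\'echet space topology, such that
\begin{itemize}
\item the inclusion $Z\to X$ is continuous and has dense range;
\item $T$ restricts to a continuous operator on $Z$;
\item the orbit of each non-zero vector of $Z$ is dense in $Z$ for the topology of $Z$.
\end{itemize}
If $Z$ is a Banach space, we call it a \emph{Banach core}.
\end{definition}

The first two conditions make $T$ a quasi-factor of $T|_Z$. Together with the third one, they imply that $Z\subset\HC(T)\cup\{0\}$.

\begin{theorem}\label{main}
Let $T\in L(X)$ and $x\in\HC(T)$. Then $T$ has a hypertransitive core which contains $x$ and is a Fr\'echet--Schwartz space with a continuous norm.
\end{theorem}

In view of Theorem~\ref{HB}, it is enough to apply the next result to $V=\{P(T)x:P\in\K[z]\}$ and $\mathcal S=\mathcal F_i=\{T^c:c\ge 1\}$. For $\mathcal F\subset L(X)$, we write $\mathcal Fv=\{Av:A\in\mathcal F\}$.

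\begin{theorem}\label{completion}
Let $\mathcal S\subset L(X)$ be countable and let $V\subset X$ be a dense subspace of countable dimension which is invariant under $\mathcal S$. Let $(\mathcal F_i)_{i\ge1}$ be subsets of $\mathcal S$ such that $\mathcal F_iv$ is dense in $X$ for any $i\ge1$ and any $v\in V\setminus\{0\}$. Then there exists a Fr\'echet--Schwartz space $Z$ with a continuous norm, continuously included in $X$, such that
\begin{enumerate}[\upshape (1)]
\item $V$ is a dense subspace of $Z$;
\item each $A\in\mathcal S$ restricts to a continuous operator on $Z$;
\item $\mathcal F_ix$ is dense in $Z$ for any $i\ge1$ and any $x\in Z\setminus\{0\}$.
\end{enumerate}
\end{theorem}

All our constructions are scheduled by the sequence
\[(k_n)_{n\ge1}=(1,\ \ 2,1,\ \ 3,2,1,\ \ 4,3,2,1,\ \ \dots).\]
Its $l$-th \emph{block} is $l,l-1,\dots,1$. We denote by $n_l$ the index at which this block starts, and by $\kappa(n)$ the number of the block containing the index $n$. Thus $l\le\kappa(n)$ if and only if $n_l\le n$. Note that the sequence $(n+k_n)$ is non-decreasing.

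\begin{proof}[Proof of Theorem~\ref{completion}]
Write $\mathcal S=\{A_1,A_2,\dots\}$ and let $(y_j)_{j\ge1}$ enumerate the rational linear combinations of a Hamel basis of $V$. This sequence is dense in $V$ for every vector topology. We first suppose that the topology of $X$ is given by norms $\rho_0\le\rho_1\le\cdots$.

\smallskip
\emph{Step 1: the induction.} We will choose finite sets $\mathcal C_n\subset\mathcal S$ for $n\ge1$. With these sets we associate, for $k,m\ge0$, the finite set
\[\mathcal A_{k,m}=\{I,A_1,\dots,A_k\}\cup\bigcup_{j\le m,\ k_j\le k}\mathcal C_j\]
and the continuous norm $r_{k,m}$ on $X$ defined by
\begin{equation}\label{defr}
r_{0,m}=\rho_m,\qquad r_{k+1,m}(x)=(m+1)\max_{A\in\mathcal A_{k,m}}r_{k,m+1}(Ax).
\end{equation}
An induction on $k$ gives
\begin{equation}\label{mono}
\rho_{k+m}\le r_{k,m}\le r_{k,m+1}\le\frac{r_{k+1,m}}{m+1}.
\end{equation}
It also shows that $r_{k,m}$ depends only on the sets $\mathcal C_j$ with $j+k_j<m+k$. As $(j+k_j)$ is non-decreasing, \emph{the norm $r_{k_n,n}$ is determined by $\mathcal C_1,\dots,\mathcal C_{n-1}$}.

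Let $F_0=\{0\}$. At step $n\ge1$, the norm $r_{k_n,n}$ is therefore known, and we make two choices.
\begin{enumerate}[\upshape (i)]
\item We take any finite-dimensional subspace $F_n\subset V$ which contains $y_1,\dots,y_n$ and contains $AF_{n-1}$ for each $A\in\{I,A_1,\dots,A_n\}\cup\mathcal C_1\cup\dots\cup\mathcal C_{n-1}$.
\item We take a finite set $\mathcal C_n\subset\mathcal S$ such that for any $i,j\le n$ and any $h\in F_n$ with $1/n\le\rho_0(h)\le n$, some $A\in\mathcal C_n\cap\mathcal F_i$ satisfies
\[r_{k_n,n}(Ah-y_j)<1/n.\]
\end{enumerate}
The second choice is possible because these vectors $h$ form a compact subset of $V\setminus\{0\}$ and, for given $i,j$, the open sets $\{h:r_{k_n,n}(Ah-y_j)<1/n\}$, $A\in\mathcal F_i$, cover it.

\smallskip
\emph{Step 2: the space.} For $x\in X$ and $k,m\ge0$, let
\[d_{k,m}(x)=\min_{f\in F_m}r_{k,m}(x-f),\qquad p_k(x)=\sup_{m\ge0}d_{k,m}(x),\]
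and let $Z=\{x\in X:p_k(x)<\infty\text{ for any }k\ge0\}$. Since $F_0=\{0\}$, \eqref{mono} yields
\begin{equation}\label{decay}
\rho_k\le p_k\le p_{k+1}\quad\text{and}\quad d_{k,m}(x)\le\frac{p_{k+1}(x)}{m+1}.
\end{equation}
Each $p_k$ is lower semicontinuous on $X$. Hence $Z$, with the norms $p_k$, is a Fr\'echet space continuously included in $X$. It contains $V=\bigcup_mF_m$.

Given $x\in Z$ and $k,n\ge0$, take $h\in F_n$ with $r_{k,n}(x-h)=d_{k,n}(x)$. Then $d_{k,m}(x-h)\le d_{k,n}(x)$ for $m\le n$, and $d_{k,m}(x-h)=d_{k,m}(x)$ for $m>n$. Thus
\[p_k(x-h)\le\frac{p_{k+1}(x)}{n+1}.\]
This proves (1). It also proves that the unit ball of $p_{k+1}$ is precompact for $p_k$, so that $Z$ is a Schwartz space.

By \eqref{defr}, we have
\begin{equation}\label{shift}
d_{k,m+1}(Ax)\le d_{k+1,m}(x)\quad\text{if $A\in\mathcal A_{k,m}$ and $AF_m\subset F_{m+1}$.}
\end{equation}
This applies to $A=A_i$ when $k,m\ge i$. Consequently,
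\[p_k(A_ix)\le\max\{r_{k,i}(A_ix),p_{k+1}(x)\}\quad\text{for }k\ge i,\]
and (2) follows since $r_{k,i}\circ A_i$ is continuous on $X$.

\smallskip
\emph{Step 3: the orbits.} Assertion (3) rests on the following estimate.

\begin{lemma}\label{key}
Let $n\ge1$, $k=k_n$, $x\in Z$ and $e=\sup_{m\ge n}d_{k+1,m}(x)$. Suppose that $e+1/n\le\rho_0(x)\le n-e$. Then for any $i,j\le n$, there exists $A\in\mathcal C_n\cap\mathcal F_i$ such that
\[p_k(Ax-y_j)\le e+1/n.\]
\end{lemma}
\begin{proof}
Take $h\in F_n$ with $r_{k+1,n}(x-h)\le e$. Then $1/n\le\rho_0(h)\le n$, and (ii) provides an operator $A\in\mathcal C_n\cap\mathcal F_i$ for $h$ and $y_j$. For $m\ge n$, we have $A\in\mathcal A_{k,m}$, $AF_m\subset F_{m+1}$ and $y_j\in F_{m+1}$. Hence, by \eqref{shift},
\[d_{k,m+1}(Ax-y_j)=d_{k,m+1}(Ax)\le e.\]
For $m\le n$, we get from \eqref{mono} and \eqref{defr} that
\[d_{k,m}(Ax-y_j)\le r_{k,n}(Ah-y_j)+r_{k,n+1}(A(x-h))\le 1/n+e.\qedhere\]
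\end{proof}

Let $x\in Z\setminus\{0\}$ and $i,j,k\ge1$. There are infinitely many $n$ with $k_n=k$, and for these we have $e\le p_{k+2}(x)/(n+1)$ by \eqref{decay}. Since $\rho_0(x)>0$, the lemma applies for large $n$ and gives $\inf_{A\in\mathcal F_i}p_k(Ax-y_j)=0$. The sequence $(y_j)$ being dense in $Z$, (3) is proved.

\smallskip
\emph{Step 4: spaces without continuous norm.} Let now $(\rho_t)_{t\ge1}$ be any increasing sequence of seminorms defining the topology of $X$. We may enlarge $\mathcal S$ to a countable semigroup containing $I$. Write $V\setminus\{0\}$ as a countable union of compact sets. We list, each of them infinitely often, the quadruples $(K,i,j,\mathcal E)$ where $K$ is one of these compact sets, $i,j\ge1$ and $\mathcal E\subset\mathcal S$ is finite.

Let $\gamma_1=1$ and suppose that $\gamma_1,\dots,\gamma_t>0$ are chosen. If $(K,i,j,\mathcal E)$ is the $t$-th quadruple, compactness gives a finite set $\mathcal C\subset\mathcal F_i$ such that for each $h\in K$, some $A\in\mathcal C$ satisfies
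\[\sum_{s\le t}\gamma_s\rho_s(E(Ah-y_j))<2^{-t}\quad\text{for any }E\in\mathcal E.\]
Let $Q_t$ be the compact set formed by $y_t$ and by all the vectors $E(Ah-y_j)$ with $E\in\mathcal E$, $A\in\mathcal C$, $h\in K$. We choose $\gamma_{t+1}>0$ so that $\gamma_{t+1}\rho_{t+1}\le2^{-t-1}$ on $Q_1\cup\dots\cup Q_t$.

The function $\nu=\sum_s\gamma_s\rho_s$ is then finite on $V$, and the last display improves to $\nu(E(Ah-y_j))<2^{1-t}$. With the seminorms $\nu\circ E$, $E\in\mathcal S$, the set $\{x\in X:\nu(Ex)<\infty\text{ for any }E\in\mathcal S\}$ is a Fr\'echet space continuously included in $X$, on which $\mathcal S$ acts continuously and $\nu$ is a continuous norm. Let $X_1$ be the closure of $V$ in this space. By construction, $\mathcal F_iv$ is dense in $X_1$ for any $i\ge1$ and any $v\in V\setminus\{0\}$. It remains to apply Steps 1 to 3 in $X_1$.
\end{proof}

Theorem~\ref{completion} also answers the corresponding question for invariant subspaces.

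\begin{corollary}\label{cyclic}
For $T\in L(X)$, the following assertions are equivalent:
\begin{enumerate}[\upshape (1)]
\item there exists a Fr\'echet space $Z$, continuously and densely included in $X$, on which $T$ restricts to a continuous operator without non-trivial closed invariant subspace;
\item $T$ is cyclic and $P(T)$ has dense range for any non-zero polynomial $P$.
\end{enumerate}
\end{corollary}
\begin{proof}
$(1)\Rightarrow(2)$: Any $x\in Z\setminus\{0\}$ is cyclic in $Z$, hence in $X$. If $P\ne0$, then $P(T)x\ne0$ because $X$ is infinite-dimensional. The vector $P(T)x$ is thus cyclic too, and $P(T)$ has dense range.

$(2)\Rightarrow(1)$: If $x$ is cyclic, so is $P(T)x$ for any $P\ne0$. We apply Theorem~\ref{completion} to $V=\{P(T)x:P\in\K[z]\}$, taking for $\mathcal S=\mathcal F_i$ the polynomials in $T$ with rational coefficients.
\end{proof}

For complex scalars, the condition on the ranges means that $T^*$ has no eigenvalue. The corollary applies for instance to the Volterra operator on $L^2[0,1]$, which is compact, and to the bilateral shift on $\ell^2(\Z)$, which is unitary.

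\begin{remark}
Countably many commuting hypercyclic operators $T_i$ have a common hypertransitive core if each non-zero element of the unital algebra $\mathcal B$ that they generate has dense range. Indeed, they have a common hypercyclic vector $x$ by Baire's theorem, and we can take $V=\mathcal Bx$ and $\mathcal F_i=\{T_i^c:c\ge1\}$. For example, there is a Fr\'echet space of entire functions, dense in $H(\mathbb C)$, on which $f\mapsto f'$ and $f\mapsto f(\cdot+1)$ are both hypertransitive.
\end{remark}

\section{Characterization of the existence of hypercyclic subspaces in terms of hypertransitive cores}\label{secsub}

If $X$ is a Banach space, the cores given by Theorem~\ref{main} are compactly included in $X$, because they are Schwartz spaces. They contain no infinite-dimensional closed subspace of $X$. We now show that larger cores exist as soon as $T$ has a hypercyclic subspace. The equivalence of (1) and (2) below is the theorem of Barbosa \cite{Barbosa}; the new assertion is (3).

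\begin{theorem}\label{closed}
Let $X$ be a complex Banach space and let $T\in L(X)$ be hypercyclic. The following assertions are equivalent:
\begin{enumerate}[\upshape (1)]
\item $T$ has a hypercyclic subspace;
\item the essential spectrum of $T$ contains a point $\lambda$ with $|\lambda|\le1$;
\item $T$ has a hypertransitive core containing an infinite-dimensional closed subspace of $X$.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(3)\Rightarrow(1)$ is clear. The implication $(1)\Rightarrow(2)$ goes back to \cite{GLM}; see \cite[Theorem 1]{Barbosa}.

$(2)\Rightarrow(3)$: Let $V$ be a subspace given by Theorem~\ref{HB}. As in \cite[Lemma 3]{Barbosa}, the operator $T-\lambda$ has dense range and is not Fredholm, so it is not bounded below on any closed subspace $E$ of finite codimension. Nor is it bounded below on $V\cap E$, which is dense in $E$.

We run Step~1 of the proof of Theorem~\ref{completion} with $\rho_m=\|\cdot\|$ and $\mathcal S=\mathcal F_i=\{T^c:c\ge1\}$, with one addition. At step $n_l$, before choosing $F_{n_l}$, we select a unit vector $u_l\in V$ such that
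\[r_{l,n_l}(T^cu_l-\lambda^cu_l)\le2^{-l}\quad\text{whenever }T^c\in\{T\}\cup\bigcup_{n<n_l}\mathcal C_n.\]
This can be done within any closed subspace of finite codimension. By Mazur's lemma, we may thus arrange that $(u_l)$ is a basic sequence with constant at most $2$. We put $u_l$ and these vectors $T^cu_l$ in $F_{n_l}$. For the same values of $c$, the norms of the resulting core $Z$ then satisfy
\begin{equation}\label{eigen}
p_l(T^cu_l-\lambda^cu_l)\le2^{-l}.
\end{equation}

Let $M$ be the closed span of $(u_l)$ in $X$. Each $u\in M$ can be written as $u=\sum_l\alpha_lu_l$ with $|\alpha_l|\le4\|u\|$. We endow $Z'=Z+M$ with the norms
\[p_k'(x)=\inf\{p_k(z)+\|u\|:x=z+u,\ z\in Z,\ u\in M\}.\]
It is a quotient of $Z\times M$, hence a Fr\'echet space. It is continuously included in $X$, and $(y_j)$ is dense in it. By \eqref{eigen}, $T-\lambda$ maps $M$ continuously into $Z$, so that $T$ is continuous on $Z'$.

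Let $x=z+u\ne0$ with $z\in Z$ and $u=\sum_l\alpha_lu_l\in M$, and let $j,k\ge1$. We let $n$ tend to infinity through the indices with $k_n=k$, and we set
\[t_n=\sum_{l>\kappa(n)}\alpha_lu_l,\qquad x_n=x-t_n\in z+F_n.\]
Then $\|x_n\|\to\|x\|$ and $d_{k+1,m}(x_n)=d_{k+1,m}(z)$ for $m\ge n$. For large $n$, Lemma~\ref{key} therefore gives $T^{c_n}\in\mathcal C_n$ such that $p_k(T^{c_n}x_n-y_j)\to0$. If $l>\kappa(n)$, then $l>k$ and $n_l>n$, so that by \eqref{eigen},
\[p_k'(T^{c_n}t_n)\le|\lambda|^{c_n}\|t_n\|+4\|u\|\sum_{l>\kappa(n)}2^{-l}\longrightarrow0.\]
Hence $p_k'(T^{c_n}x-y_j)\to0$, and $Z'$ is a hypertransitive core containing $M$.
\end{proof}

\section{Existence of Banach cores for operators with a dense set of homoclinic vectors}\label{secban}

We first observe that the core in Theorem~\ref{main} cannot always be normable.

\begin{proposition}\label{nobanach}
There exists a weakly mixing operator on a Hilbert space which has no Banach core.
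\end{proposition}
\begin{proof}
If $S$ is an operator on a Banach space and $\sum_n\|S^n\|^{-1}<\infty$, then some orbit of $S$ tends to infinity in norm \cite{MV}. A hypertransitive operator thus satisfies $\lim\|S^n\|^{1/n}\le1$. So if a Hilbert space operator $T$ has a Banach core, some $x\in\HC(T)$ satisfies $\limsup\|T^nx\|^{1/n}\le1$.

Let $E=\{2^k:k\ge0\}$ and $\beta_n=2^{\operatorname{dist}(n,E)}/(n+1)$. The backward shift $B$ is bounded on the Hilbert space of sequences with $\|x\|^2=\sum_{n\ge0}|x_n|^2\beta_n^2<\infty$. It is weakly mixing because $\inf_n\beta_n=0$ \cite[Section 4.1]{GP}. If $x\in\HC(B)$, then $|x_c|\ge1$ for infinitely many $c\ge4$. For such an integer, with $2^k\le c<2^{k+1}$, let $j=3\cdot2^{k-2}$ and $n=c-j$. Then $c/8\le n\le c$ and
\[\|B^nx\|\ge\beta_j\ge\frac{2^{c/8}}{c+1}\ge\frac{2^{n/8}}{8n+1}.\]
Hence $\limsup\|B^nx\|^{1/n}>1$.
\end{proof}

\begin{definition}
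Let $T\in L(X)$. A \emph{homoclinic orbit} is a sequence $\xi=(\xi_i)_{i\in\Z}$ in $X$ such that $T\xi_i=\xi_{i+1}$ for any $i$ and $\xi_i\to0$ as $|i|\to\infty$. We then call $\xi_0$ a \emph{homoclinic vector}.
\end{definition}

\begin{remark}
Suppose that $T$ satisfies the Frequent Hypercyclicity Criterion in the form of \cite[Theorem 9.9]{GP}: there are a dense set $X_0$ and a map $S:X_0\to X_0$ such that for $y\in X_0$, we have $TSy=y$ and the series $\sum T^ny$ and $\sum S^ny$ converge unconditionally. Then each vector of $X_0$ is homoclinic. For a mixing unilateral or bilateral weighted shift on $\ell^p$ or $c_0$, the finitely supported sequences are homoclinic.
\end{remark}

\begin{theorem}\label{banach}
If the homoclinic vectors of $T\in L(X)$ are dense in $X$, then $T$ has a Banach core.
\end{theorem}
\begin{proof}
We fix homoclinic orbits $\zeta^n$, $n\ge1$, such that $\{\zeta^n_0:n\ge1\}$ is dense in $X$. Let $(\rho_j)_{j\ge1}$ be seminorms defining the topology of $X$. Choose $\gamma_j>0$ with $\gamma_j\sup_i\rho_j(\zeta^n_i)\le2^{-j}$ for $n\le j$, and let $\|v\|=\sum_j\gamma_j\rho_j(v)$. Then $Y=\{v\in X:\|v\|<\infty\}$ is a Banach space continuously included in $X$. It need not be invariant under $T$. The homoclinic orbits belonging to $c_0(\Z,Y)$ form a closed subspace $\mathcal H$ of $c_0(\Z,Y)$, which contains each $\zeta^n$ by dominated convergence. The shift $(U\xi)_i=\xi_{i+1}$ is an invertible isometry of $\mathcal H$.

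Let $C\subset\N$ be a finite set containing $1$. For $i\in\Z_+$, we let $w_C(i)=2^m$, where $m$ is the least number of elements of $C$, repetitions allowed, whose sum is $i$. The weight $w_C$ is submultiplicative and decreases when $C$ grows. Moreover,
\[w_C(0)=1,\qquad w_C(c)=2\ \text{ for }c\in C,\qquad w_C(i)\ge2^{i/\max C}.\]
If $w$ is such a weight or the constant weight $1$, we set, for a power series $f=\sum_{i\ge0}b_iz^i$ over $\K$ and for $v\in X$,
\[|f|_w=\sum_{i\ge0}|b_i|w(i),\qquad\|v\|_w=\sup_{i\ge0}\frac{\|T^iv\|}{w(i)}.\]
We write $\ell^1(w)=\{f:|f|_w<\infty\}$ and $\ell^1=\ell^1(1)$. If $f,g\in\ell^1(w)$ and $\|v\|_w<\infty$, then the series $f(T)v$ converges absolutely in $Y$ and
\begin{equation}\label{module}
|fg|_w\le|f|_w|g|_w,\qquad\|f(T)v\|\le\|f(T)v\|_w\le|f|_w\|v\|_w.
\end{equation}
For $f\in\ell^1$ and $\xi\in\mathcal H$, we have $(f(U)\xi)_i=f(T)\xi_i$. We need two lemmas.

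\begin{lemma}\label{range}
If $f\ne0$ has radius of convergence greater than $1$, then $f(U)$ has dense range in $\mathcal H$.
\end{lemma}
\begin{proof}
Removing the zeros of $f$ in the closed unit disk, we write $f=Pg$ where $P$ is a polynomial and $g,1/g\in\ell^1$. Then $g(U)$ is invertible. Let $\varphi\in\mathcal H^*$ vanish on the range of $P(U)$, and let $\xi\in\mathcal H$. As $\varphi$ extends to an element of $c_0(\Z,Y)^*=\ell^1(\Z,Y^*)$, the sequence $t=(\varphi(U^n\xi))_{n\in\Z}$ belongs to $c_0(\Z)$. It satisfies $P(\tau)t=0$, where $\tau$ is the shift on $c_0(\Z)$. Since $\tau$ has no complex eigenvalue, $t=0$. Thus $\varphi=0$.
\end{proof}

\begin{lemma}\label{step}
Let $C\subset\N$ be finite with $1\in C$, and let $\xi\in\mathcal H$, $d\ge1$ and $\varepsilon>0$. Let $K\subset\ell^1\times\mathcal H$ be a non-empty compact set such that $f(U)$ has dense range for any $(f,\eta)\in K$. Then there exist $\xi'\in\mathcal H$ and a finite set $D$ of integers not smaller than $d$ such that
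\begin{enumerate}[\upshape 1.]
\item $\|\xi_0'-\xi_0\|_{w_C}\le\varepsilon$;
\item for any $(f,\eta)\in K$, some $c\in D$ satisfies $\|T^cf(T)\xi_0'-\eta_0\|_{w_{C\cup D}}\le1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By compactness, there are $a^1,\dots,a^r\in\mathcal H$ such that each $(f,\eta)\in K$ satisfies $\|f(U)a^t-\eta\|_\infty<1/4$ for some $1\le t\le r$. Let $a^0=\xi$ and $c_0=0$. The orbits $f(U)a^t$, with $(f,\eta)\in K$ and $0\le t\le r$, form a compact subset of $\mathcal H$. So there are $B,L\ge1$ such that each orbit $b$ in this set satisfies $\|b\|_\infty\le B$, and $\|b_i\|\le1/(4r)$ for $|i|\ge L$.

For $a\in\mathcal H$, the quantity $\|a_{-c}\|_{w_C}=\sup_{i\ge0}\|a_{i-c}\|/w_C(i)$ tends to $0$ as $c\to\infty$. We can therefore choose successively integers $c_1<\dots<c_r$ with $c_1\ge\max(C\cup\{d\})$ and
\[\|a^t_{-c_t}\|_{w_C}\le\frac{\varepsilon}{r},\qquad c_t-c_{t-1}\ge L,\qquad 2^{(c_t-c_{t-1}-L)/c_{t-1}}\ge4rB,\]
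the last condition being required only for $t\ge2$. We let $D=\{c_1,\dots,c_r\}$ and $\xi'=\sum_{t=0}^rU^{-c_t}a^t$. The first assertion holds.

Let $(f,\eta)\in K$ and take $t\ge1$ with $\|f(U)a^t-\eta\|_\infty<1/4$. For $i\ge0$,
\[T^i\big(T^{c_t}f(T)\xi_0'-\eta_0\big)=(f(U)a^t-\eta)_i+\sum_{s\ne t}(f(U)a^s)_{i+c_t-c_s}.\]
The term of index $s$ has norm at most $1/(4r)$ unless $|i+c_t-c_s|<L$. In that case $s>t$ and $c_s-c_{s-1}-L<i<c_s$. The elements of $C\cup D$ not exceeding $i$ are then at most $c_{s-1}$, whence $w_{C\cup D}(i)\ge4rB$. In both cases, the term has norm at most $w_{C\cup D}(i)/(4r)$. There are $r$ such terms, and the second assertion follows.
\end{proof}

\emph{Step 1: the induction.} Let $(P_l)_{l\ge1}$ enumerate the polynomials with rational coefficients. We construct orbits $\xi^n\in\mathcal H$ and increasing finite sets $C_n$, starting from $\xi^0=0$ and $C_0=\{1\}$. We write $x_n=\xi^n_0$ and $w_n=w_{C_n}$. Just before the $l$-th block begins, we record
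\[v_l=w_{n_l-1},\qquad\eta^l=P_l(U)\xi^{n_l-1},\qquad g_l=\eta^l_0=P_l(T)x_{n_l-1}.\]
We also define an increasing sequence $(R_n)_{n\ge1}$ by
\[R_n=n\Big(1+2\sum_{1\le m<n}R_m+\sum_{l\le n}|P_l|_{w_0}\Big).\]

At step $n\ge1$, we first choose an integer $d_n>d_{n-1}$ (with $d_0=0$) such that
\begin{equation}\label{dn}
\|T^ig_l\|\le1\quad\text{and}\quad\|T^ix_{n-1}\|\le\frac{2^{-n}}{R_n}\qquad\text{for }i\ge d_n,\ l\le\kappa(n).
\end{equation}
The set
\[L_n=\{f:|f|_{w_{n-1}}\le R_n,\ |f|_1\ge2^{-n-d_n}\}\]
is compact in $\ell^1$ and contains the constant $1$. Its elements satisfy the hypothesis of Lemma~\ref{range}. We apply Lemma~\ref{step} to $C_{n-1}$, $\xi^{n-1}$, $d_n$, $\varepsilon=2^{-n-1}/R_n$ and $K=L_n\times\{\eta^{k_n},\zeta^n\}$. This gives $\xi^n$ and a set $D_n$, and we let $C_n=C_{n-1}\cup D_n$.

Since the weights $w_n$ decrease, $(x_n)$ converges in $Y$ to a vector $x$ such that
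\begin{equation}\label{limit}
\|x-x_{n-1}\|_{w_{n-1}}\le2^{-n}/R_n\quad\text{for any }n\ge1.
\end{equation}
In particular, $\|x\|_{w_n}<\infty$ for any $n$, and $\|T^ix\|\le2^i$. Let $\Pi_mf$ denote the part of degree less than $d_m$ of a power series $f$. We will use four properties of $x$:
\begin{enumerate}[\upshape (a)]
\item $\|P_l(T)x-g_l\|_{v_l}\le1$ for any $l\ge1$;
\item for any $f\in L_n$ and $g\in\{g_{k_n},\zeta_0^n\}$, some $c\in D_n$ satisfies $\|T^cf(T)x-g\|_{w_n}\le1$;
\item if $|f|_{w_{m-1}}\le R_m$, then $\|(f-\Pi_mf)(T)x\|\le2^{1-m}$;
\item if $|f|_1<2^{-n-d_n}$ and $m\le n$, then $\|(\Pi_mf)(T)x\|\le2^{-n}$.
\end{enumerate}
Property (a) follows from \eqref{module} and \eqref{limit}, as $|P_l|_{v_l}\le R_{n_l}$. Property (b) follows from Lemma~\ref{step}, as $\|T^cf(T)(x-x_n)\|_{w_n}\le2R_n2^{-n-1}/R_{n+1}\le1/2$. For (c), we note that \eqref{dn} and \eqref{limit} give $\|T^ix\|\le2^{1-m}w_{m-1}(i)/R_m$ for $i\ge d_m$. Finally, (d) comes from $\|T^ix\|\le2^i$.

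\smallskip
\emph{Step 2: the space.} Let $G_0=\ell^1(w_0)$ and $J_0f=f(T)x$. For $n\ge1$ and $l=k_n$, let $G_n$ be the space of pairs $(s,f)\in\ell^1(v_l)\times\ell^1(w_n)$ such that $\Pi_nf=0$, with the norm
\[\|(s,f)\|_{G_n}=\max\Big\{|s|_{v_l},\ \frac{|f|_{w_n}}{2R_n},\ \|f(T)x-s(T)g_l\|_{w_n}\Big\}.\]
As $w_n\le v_l$, the third term is bounded by a multiple of the maximum of the first two. Thus $G_n$ is a Banach space in which the pairs of polynomials are dense. We set
\[J_n(s,f)=(f-sP_l)(T)x=\big(f(T)x-s(T)g_l\big)+s(T)\big(g_l-P_l(T)x\big).\]
By (a) and \eqref{module}, $J_n:G_n\to Y$ has norm at most $2$. Moreover,
\begin{equation}\label{mult}
\|(z^cs,z^cf)\|_{G_n}\le v_l(c)\|(s,f)\|_{G_n}\quad\text{and}\quad J_n(z^cs,z^cf)=T^cJ_n(s,f).
\end{equation}

Let $G$ be the $\ell^1$-sum of the spaces $G_n$, $n\ge0$, and let $J=\sum_nJ_n:G\to Y$. We endow $Z=J(G)$ with the quotient norm $\|\cdot\|_Z$. It is a Banach space continuously included in $X$. Multiplication by $z$ has norm at most $2$ on $G$, so $T$ restricts to a bounded operator on $Z$. The vectors $P(T)x$, $P\in\K[z]$, are dense in $Z$ and $\|P(T)x\|_Z\le|P|_{w_0}$. Hence the vectors $P_l(T)x$ are dense in $Z$. By (b) with $f=1$, a continuous functional on $X$ vanishing on $Z$ is bounded on the dense set $\{\zeta^n_0:n\ge1\}$, and is therefore zero. So $Z$ is dense in $X$.

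\smallskip
\emph{Step 3: the heads of a non-zero vector.} Let $a\in Z\setminus\{0\}$ be the image under $J$ of an element $(f_0,(s_1,f_1),(s_2,f_2),\dots)\in G$ of norm $\alpha$, and let $\alpha_m=\|(s_m,f_m)\|_{G_m}$. We have
\begin{equation}\label{fm}
\|f_m(T)x\|\le\big(1+\|\eta^{k_m}\|_\infty\big)\alpha_m.
\end{equation}
We define
\[\sigma_l=\sum_{m:\,k_m=l}s_m\in\ell^1(v_l),\qquad h_n=\sum_{0\le m<n}f_m-\sum_{l\le\kappa(n)}\sigma_lP_l.\]
Since $k_m\le\kappa(n)$ for $m<n$, we get
\begin{equation}\label{split}
a=h_n(T)x+\sum_{\substack{m\ge n\\k_m\le\kappa(n)}}f_m(T)x+\sum_{\substack{m\ge n\\k_m>\kappa(n)}}J_m(s_m,f_m),
\end{equation}
where the series converge absolutely in $Y$. The definition of $R_n$ gives $|h_n|_{w_{n-1}}\le\alpha R_n/n$. Thus $|h_n|_{w_{n-1}}\le R_n$ for $n\ge\alpha$.

Fix $k\ge1$. We claim that \emph{$h_n\in L_n$ for infinitely many $n$ with $k_n=k$}. Otherwise, $|h_n|_1<2^{-n-d_n}$ for every large $n$ with $k_n=k$. Let $m$ be large with $k_m\ge k$. Since the blocks are decreasing, the block of $m$ contains an index $n\ge m$ with $k_n=k$. Then $h_n-h_m=\sum_{m\le j<n}f_j$, so that $\Pi_mh_n=\Pi_mh_m$. By (c) and (d),
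\begin{equation}\label{small}
\|h_m(T)x\|\le\|(\Pi_mh_n)(T)x\|+\|(h_m-\Pi_mh_m)(T)x\|\le3\cdot2^{-m}.
\end{equation}
If $k_m>k$, then $m+1$ lies in the same block, $k_{m+1}\ge k$ and $f_m=h_{m+1}-h_m$. Hence $\|f_m(T)x\|\le6\cdot2^{-m}$. Using \eqref{fm} for the indices with $k_m\le k$, we obtain $\sum_m\|f_m(T)x\|<\infty$. If we now let $n\to\infty$ in \eqref{split} with $k_n=k$, the two series tend to $0$, and so does $h_n(T)x$ by \eqref{small}. This gives $a=0$, a contradiction which proves the claim.

\smallskip
\emph{Step 4: the orbits.} Let $n$ be such that $k_n=k$ and $h_n\in L_n$. By (b), there exists $c\in D_n$ such that $\|T^ch_n(T)x-g_k\|_{w_n}\le1$. We apply $T^c$ to each term of \eqref{split}.
\begin{itemize}
\item As $c\ge d_n$ and $w_n(c)=2$, the pair $(1,z^ch_n)$ lies in the unit ball of $G_n$. Thus
\[\|T^ch_n(T)x-P_k(T)x\|_Z\le1.\]
\item Let $m\ge n$ with $l=k_m\le\kappa(n)$. Then $w_m(c)=2$ and, by \eqref{dn},
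\[\|T^cf_m(T)x\|_{w_m}\le2\|f_m(T)x-s_m(T)g_l\|_{w_m}+|s_m|_1\sup_{i\ge c}\|T^ig_l\|\le3\alpha_m.\]
The pair $(0,z^cf_m)$ therefore has norm at most $3\alpha_m$ in $G_m$, and so $\|T^cf_m(T)x\|_Z\le3\alpha_m$.
\item Let $m\ge n$ with $l=k_m>\kappa(n)$. Then $n\le n_l-1$, so that $v_l(c)=2$. By \eqref{mult}, $\|T^cJ_m(s_m,f_m)\|_Z\le2\alpha_m$.
\end{itemize}
Adding these estimates, we get
\[\|T^ca-P_k(T)x\|_Z\le1+3\sum_{m\ge n}\alpha_m.\]
By Step 3, we can take $n$ so large that the right-hand side is at most $2$. As $k$ is arbitrary, every non-zero orbit in $Z$ comes within distance $3$ of every point of $Z$. Given $b\in Z$ and $\varepsilon>0$, we apply this to the orbit of $a/\varepsilon$ and to the point $b/\varepsilon$, and we find $c$ with $\|T^ca-b\|_Z\le3\varepsilon$. Hence $Z$ is a Banach core of $T$.
\end{proof}

\begin{remark}
Applied to any mixing weighted shift, Theorem~\ref{banach} gives a short proof of the existence of hypertransitive operators on Banach spaces, first established by Read \cite{Read}. Unlike his construction, ours does not identify the space.
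\end{remark}

To sum up, each hypercyclic operator is hypertransitive on a dense Fr\'echet space, and this space can be a Banach space when the homoclinic vectors are dense. We do not have a characterization of the operators with a Banach core. Our construction also depends on $\ell^1$-sums, through the series $\sigma_l$. In view of \cite{BCNR}, it is natural to ask whether every operator satisfying the Frequent Hypercyclicity Criterion has a hypertransitive core which is a Hilbert space.

\end{document}
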